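\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof for Rational Distances\\ with Rational Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz, Solymosi and de Zeeuw used a theorem of Mann to prove that $n$
points in the plane determine at most $n^{1+6/\sqrt{\log n}}$ unit distances
whose angle with the $x$-axis is a rational multiple of $\pi$.  We give a
short proof of the stronger bound $2n\lceil\log_2 n\rceil^2$.  The only fact
it takes from number theory is the degree of a cyclotomic field.  We discard
edges until every small set of the remaining directions is linearly
independent over $\mathbb{Q}$, after which the two ends of a walk determine
its steps up to order.  The same argument gives all of their upper bounds for
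rational distances.  In particular, with at most $n^\alpha$ points on a line
there are at most $\lceil1/\alpha\rceil^2n^{1+\alpha}$ rational distances with
rational angle, which is the right order for every fixed $0<\alpha\le1$.
\end{abstract}

\section{Introduction}

The unit distance problem of Erd\H{o}s \cite{Erdo46} asks how many pairs among
$n$ points in the plane can be at distance one.  For a long time the best
bounds were his lower bound $n^{1+c/\log\log n}$ and the upper bound
$O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{Spen84}.  Both were
improved in 2026.  A construction of OpenAI disproved Erd\H{o}s's conjecture
that the answer is $n^{1+o(1)}$ (see \cite{Alon26,Sawi26}), and a recent
preprint \cite{Open26} lowers the exponent $4/3$.

Far fewer pairs are possible if their directions are required to be roots of
unity.  Schwartz, Solymosi and de Zeeuw \cite{Schw12} bounded the number of
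such unit distances by $n^{1+6/\sqrt{\log n}}$, and they obtained related
bounds for rational distances when the number of points on a line is limited.
They count paths with no vanishing subsum between two fixed vertices.  To do
so they extend Mann's theorem \cite{Mann65} on vanishing sums of roots of unity
to sums with a nonzero value, apply Chebyshev's estimate for the product of the
primes, and optimize the length of the paths.  The later accounts known to us
\cite{Schw13,SchwSoly} follow the same plan, and reach more general sets of
directions by putting the Subspace Theorem in the place of Mann's theorem.

We will see that the relations between roots of unity do not have to be
analyzed, because the short ones can be destroyed by deleting edges.  This
removes Mann's theorem, its extension, the vanishing subsums and the estimate
for primes from the proof, and one count covers every case treated in
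\cite{Schw12}.  The bounds also improve: the factor $n^{6/\sqrt{\log n}}$
becomes $O(\log^2n)$, or $O(\log n\log\log n)$ if we quote Mertens' theorem.

Several ingredients come from earlier work.  Counting paths in a subgraph of
large minimum degree is the framework of \cite{Schw12}.  The link between unit
distances and rational dependencies among their directions was used by
Matou\v{s}ek \cite{Mato11} for typical norms.  Alon, Buci\'c and Sauermann
\cite{Alon23} sharpened his result by passing to an independent set of
directions that carries many edges; see also \cite{Herm14,Adip26}.  The product
bases of cyclotomic fields in Lemma~\ref{lem:basis} are classical (see for
instance \cite{Bosm90}), and Ramsey and Graham \cite{Rams06} determined when
the roots of unity with orders built from a given set of primes split into
finitely many independent sets.  What we add is the deletion step of
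Corollary~\ref{cor:delete}, which costs nothing at the large primes, and its
use for this problem.

The results are stated in Section~\ref{sec:main}.  Section~\ref{sec:roots}
deals with roots of unity, and Section~\ref{sec:graph} completes the proofs.
Section~\ref{sec:lower} compares the results with the known constructions.

\section{Main Results and Proof Sketch}\label{sec:main}

We identify the plane with $\mathbb{C}$.  Two distinct points $v,w$ have
\emph{rational angle} if $(w-v)/|w-v|$ is a root of unity.  Throughout,
$n\ge2$, the letter $p$ denotes a prime, $\log$ is the natural logarithm, and
linear independence is over $\mathbb{Q}$.

\begin{theorem}\label{thm:unit}
Among any $n$ points in the plane, at most
\[2n\lceil\log_2n\rceil^2\le n^{1+6/\sqrt{\log n}}\]
pairs have unit distance and rational angle.
\end{theorem}

Here is the idea.  For each prime $p$ we color the roots of unity with $p$
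colors, in such a way that a set which misses a color for every $p$ is
linearly independent.  Let $k$ be about $\log_2n$.  A set of $2k$ directions
automatically misses a color for each $p>2k$.  For the smaller primes we delete
the edges of the rarest color, and at least a fraction $1/k$ of the edges
survives.  Now at most $k!$ walks made of $k$ steps in distinct directions can
join two given points.  If the minimum degree were more than $2k$, there would
be more than $2^kk!$ such walks from one vertex, and so more than $2^k\ge n$
endpoints.

The lengths of the steps only enter as rational coefficients, so the argument
applies to rational distances as well.

\begin{theorem}\label{thm:rat}
Among any $n$ points in the plane with no three collinear, at most
$2n\lceil\log_2n\rceil^2\le n^{1+6/\sqrt{\log n}}$ pairs have rational
distance and rational angle.
\end{theorem}

\begin{theorem}\label{thm:alpha}
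Let $0<\alpha\le1$.  Among any $n$ points in the plane with at most $n^\alpha$
on each line, at most $\lceil1/\alpha\rceil^2n^{1+\alpha}$ pairs have rational
distance and rational angle.  This quantity is at most
$n^{1+\alpha+6/\sqrt{\log n}}$, and for $\alpha\ge1/2$ it is at most
$4n^{1+\alpha}$.
\end{theorem}

These statements contain Theorems~2.1--2.4 of \cite{Schw12}.  All three are
special cases of the following one.

\begin{theorem}\label{thm:general}
Let $G$ be a graph on $n$ points in the plane whose edges have rational length
and rational angle.  Suppose that no vertex is incident to more than $D$ edges
lying on one line, where $D>0$.  If $k$ is a positive integer with $D^k\ge n$,
then the number of edges satisfies $e(G)\le k^2Dn$.
\end{theorem}

\section{Independent Roots of Unity}\label{sec:roots}

We use the standard fact that a primitive $m$th root of unity has degree
$\phi(m)$ over $\mathbb{Q}$ (\cite{Lang94}, Ch.~VI.3).

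By the Chinese Remainder Theorem, a root of unity factors uniquely as
$\zeta=\prod_p\zeta_p$, where the order of $\zeta_p$ is a power of $p$ and all
but finitely many factors are $1$.  Cut the unit circle into the $p$ arcs of
arguments $[2\pi j/p,\,2\pi(j+1)/p)$, for $0\le j<p$.  The \emph{$p$-color} of
$\zeta$ is the number $j$ of the arc that contains $\zeta_p$.

\begin{lemma}\label{lem:basis}
Let $S$ be a finite set of roots of unity.  If for every prime $p$ one of the
$p$-colors is missing from $S$, then $S$ is linearly independent.
\end{lemma}

\begin{proof}
Choose $m>1$ such that $S$ consists of $m$th roots of unity.  For a prime
$p\mid m$, let $q$ be the largest power of $p$ dividing $m$, and let
$\omega=e^{2\pi i/q}$.  Let $B_p$ be the set of $q$th roots of unity outside
the arc of a missing $p$-color.  It consists of $q-q/p=\phi(q)$ consecutive
powers of $\omega$, so it spans $\mathbb{Q}(\omega)$.

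Let $B$ be the set of products with one factor from each $B_p$, so that
$S\subseteq B$.  Every $m$th root of unity is a product with one factor from
each of the fields $\mathbb{Q}(\omega)$, and multiplying out shows that it lies
in the span of $B$.  So $B$ spans the $m$th cyclotomic field, which has
dimension $\phi(m)$.  Since $|B|\le\prod\phi(q)=\phi(m)$, the set $B$ is a
basis.
\end{proof}

\begin{corollary}\label{cor:delete}
Let $k$ be a positive integer.  From a list of $N$ roots of unity of $2$-color
$0$, with repetitions allowed, we can keep at least $N/k$ terms so that every
set of at most $2k$ of the values kept is linearly independent.
\end{corollary}

\begin{proof}
For each prime $3\le p\le2k$ in turn, choose one of the $p$-colors that occurs
least often (possibly never) among the remaining terms, and delete the terms of
that color.  The number of terms left is at least
\begin{equation}\label{eqn:product}
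N\prod_{3\le p\le2k}\Bigl(1-\frac1p\Bigr)\ \ge\
N\prod_{j=3}^{2k}\frac{j-1}{j}\ =\ \frac Nk .
\end{equation}
A set of at most $2k$ remaining values misses the $2$-color $1$, misses the
deleted color for each prime $3\le p\le 2k$, and is too small to have all the
$p$-colors when $p>2k$.  So Lemma~\ref{lem:basis} applies.
\end{proof}

\section{Rational Distances and Independent Directions}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For each edge $vw$, the difference $w-v$ is a nonzero rational multiple of a
root of unity $\zeta$, which is unique up to sign.  Since
$(-\zeta)_2=-\zeta_2$, exactly one of $\pm\zeta$ has $2$-color $0$.  We call
that one the \emph{direction} of the edge.  At each vertex, at most $D$ edges
have any given direction.

Suppose that $e(G)>k^2Dn$.  By Corollary~\ref{cor:delete}, applied to the list
of the directions of all edges, we can keep more than $kDn$ edges so that every
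set of at most $2k$ of their directions is linearly independent.  Next remove
vertices of degree at most $kD$, one at a time, for as long as there are any.
This removes at most $kDn$ edges, so we are left with a nonempty graph $H$ in
which every degree exceeds $kD$.

Fix a vertex $v$ of $H$, and consider the walks in $H$ that start at $v$ and
make $k$ steps in $k$ distinct directions.  After $j<k$ steps, at most $jD$
edges at the current vertex have a direction that was already used, so there
are more than $(k-j)D$ ways to continue.  Hence the number of these walks
exceeds $k!\,D^k\ge k!\,n$, and more than $k!$ of them end at the same vertex
$w$.

Any two of these walks from $v$ to $w$ give an equation
\[a_1\zeta^{(1)}+\dots+a_k\zeta^{(k)}=w-v=b_1\xi^{(1)}+\dots+b_k\xi^{(k)},\]
with nonzero rational coefficients and $k$ distinct directions on each side.
The set of directions that appear has at most $2k$ elements, so it is linearly
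independent.  Comparing coefficients, we see that the two walks consist of the
same $k$ steps, up to order.  Thus there are at most $k!$ such walks from $v$
to $w$, a contradiction.
\end{proof}

It remains to choose $D$ and $k$.  Put $K=\lceil\log_2n\rceil$, so that
$K\le2\log_2n<3\log n$.  Taking $x=6\sqrt{\log n}$ in $x^4/24\le e^x$ gives
\begin{equation}\label{eqn:compare}
2K^2\le 54\log^2n\le e^{6\sqrt{\log n}}=n^{6/\sqrt{\log n}}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:unit} and~\ref{thm:rat}]
Let the edges of $G$ be the pairs to be counted.  In both cases a vertex is
incident to at most two edges on any line.  Apply Theorem~\ref{thm:general}
with $D=2$ and $k=K$, and use \eqref{eqn:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Apply Theorem~\ref{thm:general} with $D=n^\alpha$ and
$k=\lceil1/\alpha\rceil$.  If $\alpha\ge1/2$ then $k^2\le4$.  For any $\alpha$
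we have $n^\alpha\ge2$, because two points always lie on a line.  So $k\le K$,
and \eqref{eqn:compare} gives $k^2\le n^{6/\sqrt{\log n}}$.
\end{proof}

Note that \eqref{eqn:product} estimates the product over primes very crudely.
By Mertens' theorem (\cite{Hard79}, Theorem~429) there is a constant $c>0$ such
that $\prod_{p\le x}(1-1/p)\ge c/\log x$ for $x\ge2$.  With this estimate
Corollary~\ref{cor:delete} keeps at least $cN/\log(2k)$ terms, and the same
proof gives $e(G)\le c^{-1}kDn\log(2k)$.  The bound in
Theorems~\ref{thm:unit} and~\ref{thm:rat} then becomes $O(n\log n\log\log n)$.

\section{Lower Bounds}\label{sec:lower}

We recall the constructions of \cite[Section~5]{Schw12}, to show how much room
is left.

The first is due to Erd\H{o}s and Purdy \cite{Erdo76}.  Start from a single
point, and repeatedly replace the current set $P$ by $P\cup(P+\zeta)$, where
the root of unity $\zeta$ avoids the finitely many values that would make two
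points coincide or three points collinear.  After $d$ rounds there are $2^d$
points, with at least $d2^{d-1}$ unit distances of rational angle.  So the
maxima in Theorems~\ref{thm:unit} and~\ref{thm:rat} lie between constant
multiples of $n\log n$ and $n\log n\log\log n$.  We do not know whether the
factor $\log\log n$ can be removed.

For Theorem~\ref{thm:alpha}, distribute the points over horizontal lines,
$\lfloor n^\alpha\rfloor$ to a line with one line for any remainder.  Give them
rational coordinates, chosen so that no other line contains three of them.
Every pair on a horizontal line has rational distance and angle zero, and there
are $\Omega(n^{1+\alpha})$ such pairs.  Hence the maximum has order exactly
$n^{1+\alpha}$ for each fixed $0<\alpha\le1$.  In \cite{Schw12} this order was
obtained for $\alpha\ge1/2$.

\end{document}
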